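\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Liouville theorem for the $p$-Laplacian H\'enon equation]{The optimal Liouville theorem for the $p$-Laplacian H\'enon equation in the whole space and in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<N$, $\alpha>-p$ and $q>p-1$, we prove that $-\Delta_pu=|x|^\alpha u^q$ has a positive solution in $\R^N$ if and only if $q\ge\frac{p(N+\alpha)}{N-p}-1$. Nothing is assumed at infinity. This extends the theorem of Serrin and Zou \cite{SZ} from $\alpha=0$ to all $\alpha>-p$, and the optimal theorem of Phan and Duong \cite{PD} from $N<p+1$ to all dimensions. The nonexistence part holds in every smooth cone, convex or not, under the Dirichlet or the Neumann condition, and for general superlinear nonlinearities satisfying a Pohozaev condition.
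\end{abstract}

\maketitle
{\small {\bf Keywords:} $p$-Laplacian, H\'enon equation, Liouville theorem, Pohozaev identity, Universal estimates, Cones.}

\section{Introduction}

\subsection{Background and setting of the problem}
The subject of this paper is the quasilinear H\'enon equation
\begin{equation}\label{henon}
-\Delta_pu=|x|^\alpha u^q\qquad\text{in }\R^N,
\end{equation}
where $1<p<N$, $\alpha>-p$ and $q>p-1$. A solution is a nonnegative function $u\in W^{1,p}_{\rm loc}(\R^N\setminus\{0\})\cap L^\infty_{\rm loc}(\R^N)$ that satisfies \eqref{henon} weakly in $\R^N\setminus\{0\}$. Positive radial solutions exist exactly when
\[
q\ge q_S(\alpha):=\frac{p(N+\alpha)}{N-p}-1 .
\]
The Liouville conjecture for \eqref{henon} asserts that $u\equiv0$ is the only solution, radial or not, when $q<q_S(\alpha)$; see \cite{PS} for $p=2$ and \cite{PD} for general $p$.

When $p=2$ the conjecture is a theorem. Gidas and Spruck \cite{GS} proved it for $\alpha=0$, and Phan and Souplet \cite{PS} for bounded solutions in dimension three. The full range follows from methods based on the Kelvin transform; see Reichel and Zou \cite{RZ}, Guo and Wan \cite{GW}, and Dai and Qin \cite{DQ}.

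When $p\ne2$ the equation has no Kelvin transform. Even supersolutions are excluded for $q\le\frac{(p-1)(N+\alpha)}{N-p}$, see \cite{BP,MP}. Serrin and Zou \cite{SZ} settled the case $\alpha=0$ by a Bochner-type integral identity. For $\alpha\ge0$, Phan and Duong \cite{PD} reached $q_S(\alpha)$ in dimensions $N<p+1$ and obtained partial results in higher dimensions. To our knowledge the general case has remained open. The difficult range is
\[
\alpha>0,\qquad q_S(0)\le q<q_S(\alpha).
\]
There the equation is Sobolev critical or supercritical near every point $x\neq0$, so the identity of \cite{SZ} gives no local bound. The sign of $\alpha$ is also the barrier in the work of Ciraolo, Esposito and Li \cite{CEL} on $-\Delta_Nu=|x|^{N\alpha}e^u$.

We treat \eqref{henon} as a case of a problem in a cone. Let $N\ge2$, let $\Sigma$ be either $S^{N-1}$ or a smooth domain in $S^{N-1}$, and put $\cC=\{r\omega:r>0,\ \omega\in\Sigma\}$. Let $p>1$ and $\sigma\in\R$ satisfy
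\[
b:=N-p+\sigma>0 .
\]
Consider
\begin{equation}\label{cone}
\begin{cases}
-\operatorname{div}\big(|x|^\sigma|\nabla u|^{p-2}\nabla u\big)=f(x,u)&\text{in }\cC,\\
u=0\ \text{ (D)}\qquad\text{or}\qquad \partial_\nu u=0\ \text{ (N)}&\text{on }\partial\cC\setminus\{0\}.
\end{cases}
\end{equation}
A solution of \eqref{cone} is a nonnegative function $u\in C^1(\overline\cC\setminus\{0\})$, bounded near the origin, such that
\begin{equation}\label{weak}
\int_\cC|x|^\sigma|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=\int_\cC f(x,u)\varphi\,dx
\end{equation}
for every Lipschitz $\varphi$ with compact support in $\overline\cC\setminus\{0\}$. In case (D), both $u$ and $\varphi$ must vanish on $\partial\cC\setminus\{0\}$. Solutions in $\cC\cap B_R$ are defined in the same way, with no condition on $\partial B_R$. The $C^1$ requirement is not a restriction. A bounded weak solution with bounded right-hand side is $C^{1,\theta}$ in the interior \cite{D,T}, and up to a smooth part of the boundary carrying (D) or (N) \cite{Lb}.

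For $p\neq2$, Liouville theorems for unweighted subcritical equations are known in a half space under (D), by Zou \cite{Zo}, and in convex cones under (N), by Chen, Dai, Gui and Luo \cite{CDGL}.

\subsection{Main results}
Our first result proves the conjecture.

\begin{thm}\label{thm1}
Let $1<p<N$, $\alpha>-p$ and $q>p-1$. If $q<q_S(\alpha)$, then $u\equiv0$ is the only solution of \eqref{henon}. If $q\ge q_S(\alpha)$, then \eqref{henon} has a positive solution.
\end{thm}

For \eqref{cone}, write $r=|x|$ and $F(x,t)=\int_0^tf(x,\tau)\,d\tau$. We assume that $f$ and $\partial_rf$ are continuous on $(\overline\cC\setminus\{0\})\times[0,\infty)$, that $f(x,t)>0$ for $t>0$, and that
\begin{equation}\label{hyp}
|r\partial_rf|\le Lf,\qquad tf\ge\mu F,\qquad NF+r\partial_rF\ge\kappa\,tf
\end{equation}
for some constants $L\ge0$, $\mu>p$ and $\kappa>b/p$. The last inequality is the strict Pohozaev condition.

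\begin{thm}\label{thm2}
Under these assumptions, $u\equiv0$ is the only solution of \eqref{cone}, both for {\rm(D)} and for {\rm(N)}.
\end{thm}

Both Liouville theorems come from a universal local energy estimate.

\begin{thm}\label{thm3}
Let $f$ be as in Theorem \ref{thm2}, and let $u$ solve \eqref{cone} in $\cC\cap B_{8R}$. Let $\ell>0$ satisfy $F(x,\ell)\ge|x|^{\sigma-p}\ell^p$ for all $x\in\cC$ with $R\le|x|\le3R$. Then
\[
\int_{\cC\cap B_R}\big(|x|^\sigma|\nabla u|^p+uf(x,u)\big)\,dx\le CR^b\ell^p,
\]
where $C$ depends only on $N,p,\sigma,L,\mu,\kappa$.
\end{thm}

\begin{rem}
For \eqref{henon} with $q<q_S(\alpha)$, Theorem \ref{thm3} applies with $\ell^{q+1-p}=(q+1)R^{-p-\alpha}$. Every solution in $B_{8R}$ therefore satisfies
\[
\int_{B_R}\big(|\nabla u|^p+|x|^\alpha u^{q+1}\big)\,dx\le CR^{\,N-p-\frac{p(p+\alpha)}{q+1-p}},
\]
even when $q$ is Sobolev supercritical.
\end{rem}

\begin{rem}
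For $p<N$, $\sigma=0$ and $f=f(t)$, condition \eqref{hyp} says that $tf/F$ stays in a compact subinterval of $(p,\frac{Np}{N-p})$. We do not need $t^{-q_S(0)}f(t)$ to be monotone, as is required in \cite{SZ} and, for $p=2$, in \cite{LZ}. For example, $F(t)=t^\lambda\big(1+M^{-3/2}\sin(M\log t)\big)$ with $p<\lambda<\frac{Np}{N-p}$ and $M$ large satisfies \eqref{hyp}, but not this monotonicity.
\end{rem}

\begin{rem}
Radial solutions satisfy (N), so the exponent $q_S(\alpha)$ is optimal for the Neumann problem in every cone. We do not claim that it is optimal under (D), and we do not classify solutions for $q=q_S(\alpha)$. Some condition at the origin is necessary: for $q>\frac{(p-1)(N+\alpha)}{N-p}$, a multiple of $|x|^{-\frac{p+\alpha}{q+1-p}}$ solves the equation in $\R^N\setminus\{0\}$.
\end{rem}

\subsection{Crucial ingredients and sketch of the proof}
Part of our argument resembles the treatment of the boundary by Dai, Gui, Hu and Peng \cite{DGHP} in their classification theorem for the $n$-Laplacian Liouville equation on a half space, which builds on \cite{GL,Zh}. Their main integral identity leaves a boundary term without a sign. That term is a multiple of the flux of
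\[
|\nabla u|^{n-2}u_{x_n}^2-\tfrac1n|\nabla u|^n+e^u ,
\]
and they cancel it by adding the Pohozaev identity for translations normal to the boundary. They also use reflection in a sphere to exchange the origin and infinity. Our proof has analogues of these two devices, but not of their Bochner-type identity.

\medskip

Here the main identity is the Pohozaev identity for dilations. It bounds the energy in a ball by a boundary term. In the variable $s=\log|x|$ the sphere becomes a cross section of a cylinder, and the leading part of the boundary term is the analogous flux $\cH$ through this section. We want to remove it by the normal Pohozaev identity on the half cylinder beyond the section. Applied to the solution itself, that identity only moves the flux to another section, where nothing is known.

\medskip

The new step is to apply it to a different function. If $v$ is the solution on the cylinder and the section is $\{s=0\}$, we put
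\[
w(s,\omega)=\min_{|\rho|\le s}v(\rho,\omega),\qquad s\ge0 .
\]
Spherical reflection preserves the principal part of the equation on the cylinder for every $p$, so $w$ is a supersolution of a similar equation. It has the same flux as $v$ at $s=0$, and it is monotone in $s$. Monotonicity has two consequences. The normal Pohozaev identity holds for $w$ as an inequality in the right direction. Also, away from $s=0$, the derivative $w_s$ is small compared with the full gradient, and then superlinearity makes the flux of $w$ almost nonpositive. Hence the flux of $v$ is at most a small multiple of the energy on the section, plus lower order terms (Proposition \ref{flux}). This yields a differential inequality that forces the energy to blow up at a finite radius unless Theorem \ref{thm3} holds.

\medskip

The general plan of estimating the Pohozaev boundary term by a sublinear function of the energy is that of Souplet \cite{So}, and it is also followed in \cite{PS,PD}. For the Laplacian, a recent preprint \cite{OAI} on the H\'enon--Lane--Emden system localizes a virial identity by means of the Newtonian kernel and of segments in superlevel sets. Comparing the two ends of such a segment also underlies Brock's continuous Steiner symmetrization \cite{Br}. These ideas led us to the function $w$, but no result of these papers is used. For flux identities on cross sections, see also Gui \cite{G}.

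\subsection{Structure of the paper}
Section 2 moves the problem to the cylinder and collects three lemmas, including the normal Pohozaev inequality. Section 3 treats the vertex and the Pohozaev identity for dilations. Section 4 studies $w$ and proves the flux estimate. The theorems are proved in Section 5, and the radial solutions are constructed in Appendix A.

\subsection{Some notation}

\noindent(1) On $\R\times\Sigma$ we write $D=(\partial_s,\nabla_\omega)$ and $\xi=(\xi_0,\xi')$. We put $A(\xi)=|\xi|^{p-2}\xi$ and $A_0(\xi)=|\xi|^{p-2}\xi_0$, with $A(0)=0$.

\noindent(2) For an interval $I$, $\iint_I$ is the integral over $I\times\Sigma$ with respect to $ds\,d\omega$. We omit $I$ when the integrand contains a test function.

\noindent(3) For a bounded open interval $I$, $\cT(I)$ is the set of Lipschitz functions on $\overline I\times\overline\Sigma$ that vanish at the endpoints of $I$ and, in case (D), on $I\times\partial\Sigma$.

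\noindent(4) $z^\delta(s,\omega)=z(s-\delta,\omega)$, $p'=\frac p{p-1}$ and $m=\max\{p,2\}$.

\noindent(5) Constants $C$ depend only on $N,p,\sigma,L,\mu,\kappa$.

\section{Preliminaries}
For $x=e^s\omega$ put
\[
v(s,\omega)=u(x),\qquad g(s,\omega,t)=|x|^{p-\sigma}f(x,t),\qquad G(s,\omega,t)=|x|^{p-\sigma}F(x,t).
\]
We have $|\nabla u|=e^{-s}|Dv|$ and $dx=e^{Ns}ds\,d\omega$. Taking $\varphi=e^{-bs}\phi$ in \eqref{weak} gives
\begin{equation}\label{cyl}
\iint A(Dv)\cdot D\phi=\iint\big(bA_0(Dv)+g(s,\omega,v)\big)\phi,\qquad\phi\in\cT(I),
\end{equation}
for every bounded interval $I$ on whose closure $v$ is defined. With $k=L+|p-\sigma|$, the assumptions \eqref{hyp} give
\begin{equation}\label{hypg}
|g_s|\le kg,\qquad tg\ge\mu G,\qquad bG+G_s\ge\kappa\,tg .
\end{equation}
Here and below, $g_s$ and $G_s$ are partial derivatives at fixed $t$. It follows that $\kappa\,tg\le(b+k)G$, and that
\begin{equation}\label{mono}
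t\mapsto t^{-\mu}G(s,\omega,t)\quad\text{and}\quad s\mapsto e^{bs}G(s,\omega,e^{-\kappa s}t)\quad\text{are nondecreasing}.
\end{equation}

We first record the uniform convexity of $|\xi|^p$. Let
\[
\cB(\eta,\xi)=\tfrac1p|\eta|^p-\tfrac1p|\xi|^p-A(\xi)\cdot(\eta-\xi)\ge0 .
\]

\begin{lem}\label{convex}
Let $\xi,\eta$ be vector fields with $\int|\xi|^p\le J$, $\int|\eta|^p\le J$ and $\int\cB(\eta,\xi)\le\lambda J$. Then $\|\eta-\xi\|_{L^p}\le C\lambda^{1/m}J^{1/p}$.
\end{lem}

\begin{proof}
By \cite[Lemma 4.2]{Ln}, there is $c_p>0$ such that $\cB(\eta,\xi)\ge c_p|\eta-\xi|^p$ if $p\ge2$, and $\cB(\eta,\xi)\ge c_p(|\xi|+|\eta|)^{p-2}|\eta-\xi|^2$ if $p<2$. The first case is immediate. In the second case H\"older's inequality gives
\[
\int|\eta-\xi|^p\le C\Big(\int\cB(\eta,\xi)\Big)^{p/2}\Big(\int(|\xi|+|\eta|)^p\Big)^{1-p/2}\le C\lambda^{p/2}J .\qedhere
\]
\end{proof}

The next lemma contains the Pohozaev identity in the direction normal to the sections, and its one-sided form. It involves no second derivatives.

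\begin{lem}[Normal Pohozaev identity and inequality]\label{normal}
Let $g\ge0$ be any function such that $g$ and $g_s$ are continuous, and let $G=\int_0^tg$. Let $z\ge0$ be Lipschitz on $\overline I\times\overline\Sigma$, with $z=0$ on $I\times\partial\Sigma$ in case {\rm(D)}. Define the flux
\[
\cH_z(s)=\int_\Sigma\Big(A_0(Dz)z_s-\tfrac1p|Dz|^p+G(s,\omega,z)\Big)\,d\omega .
\]

\noindent{\rm(i)} If $z$ satisfies \eqref{cyl}, then, in the sense of distributions on $I$,
\begin{equation}\label{Hprime}
\cH_z'=\int_\Sigma\big(G_s-bA_0(Dz)z_s\big).
\end{equation}

\noindent{\rm(ii)} Suppose that $z$ is nonincreasing in $s$ and satisfies \eqref{cyl} with ``$\ge$'' for all $0\le\phi\in\cT(I)$. Then \eqref{Hprime} holds with ``$\ge$''. Moreover, if $0\le\psi\in C_c^\infty(I)$, $\delta>0$ and $\operatorname{supp}\psi-\delta\subset I$, then
\begin{equation}\label{diff}
\begin{split}
\iint\psi\,\cB(Dz^\delta,Dz)\le{}&\frac1p\iint\big(\psi(s+\delta)-\psi(s)\big)|Dz|^p\\
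&+\iint\big((\psi'-b\psi)A_0(Dz)-\psi g(s,\omega,z)\big)(z^\delta-z).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
In case (ii) the function $\phi=\psi(z^\delta-z)$ is nonnegative and belongs to $\cT(I)$. We test with it and use
\begin{gather*}
A(Dz)\cdot(Dz^\delta-Dz)=\tfrac1p|Dz^\delta|^p-\tfrac1p|Dz|^p-\cB(Dz^\delta,Dz),\\
\iint\psi|Dz^\delta|^p=\iint\psi(s+\delta)|Dz|^p .
\end{gather*}
This gives \eqref{diff}. In case (i) the same computation is valid for small $\delta$ of either sign.

Let $Q(\delta)$ be the right-hand side of \eqref{diff}, so that $Q(\delta)\ge0$. As $\delta\to0$, the quotient $(z^\delta-z)/\delta$ is bounded and tends to $-z_s$ almost everywhere. Also $g(s,\omega,z)z_s=\partial_s[G(s,\omega,z)]-G_s$. Therefore
\[
\lim_{\delta\to0}\frac{Q(\delta)}\delta=-\int\psi'\,\cH_z\,ds-\iint\psi\big(G_s-bA_0(Dz)z_s\big).
\]
Letting $\delta\to0^+$ shows that this limit is nonnegative, which proves (ii). In case (i), letting $\delta\to0^-$ shows that it is also nonpositive.
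\end{proof}

Finally, we need a version of the classical fact that an infimum of supersolutions is a supersolution.

\begin{lem}\label{minimum}
Let $\Lambda$ be a compact metric space, and let $\lambda\mapsto z_\lambda$ be a continuous map from $\Lambda$ to the nonnegative functions in $C^1(\overline I\times\overline\Sigma)$. Let $\Psi$ be continuous. If every $z=z_\lambda$ satisfies
\begin{equation}\label{super}
\iint A(Dz)\cdot D\phi\ge\iint\Psi(s,\omega,z,Dz)\phi\qquad\text{for all }0\le\phi\in\cT(I),
\end{equation}
then so does $\underline z=\min_{\lambda\in\Lambda}z_\lambda$.
\end{lem}

\begin{proof}
Suppose first that two Lipschitz functions $z_1,z_2$ satisfy \eqref{super}. Put $\theta_j=\min\{1,j(z_2-z_1)_+\}$. Test the inequality for $z_1$ with $\theta_j\phi$ and the one for $z_2$ with $(1-\theta_j)\phi$, and add. By the monotonicity of $A$, we have $(A(Dz_1)-A(Dz_2))\cdot D\theta_j\le0$. Writing $\Psi_i=\Psi(s,\omega,z_i,Dz_i)$, we get
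\[
\iint\big(\theta_jA(Dz_1)+(1-\theta_j)A(Dz_2)\big)\cdot D\phi\ge\iint\big(\theta_j\Psi_1+(1-\theta_j)\Psi_2\big)\phi .
\]
Letting $j\to\infty$ gives \eqref{super} for $\min\{z_1,z_2\}$. By induction, \eqref{super} holds for finite minima.

Let $(\lambda_i)$ be dense in $\Lambda$ and put $Z_j=\min_{i\le j}z_{\lambda_i}$. The functions $Z_j$ are uniformly Lipschitz and decrease to $\underline z$. Fix an interior point $P$ at which $\underline z$ and all $Z_j$ are differentiable; almost every point is of this kind. Choose $\nu_j\in\{\lambda_1,\dots,\lambda_j\}$ with $z_{\nu_j}(P)=Z_j(P)$. Since $z_{\nu_j}\ge Z_j$, we have $Dz_{\nu_j}(P)=DZ_j(P)$. Every limit point $\nu$ of $(\nu_j)$ satisfies $z_\nu(P)=\underline z(P)$, and hence $Dz_\nu(P)=D\underline z(P)$. Thus $DZ_j(P)\to D\underline z(P)$, and dominated convergence completes the proof.
\end{proof}

\section{Behavior at the vertex and the Pohozaev identity}
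Let $u$ solve \eqref{cone} in $\cC\cap B_{R_0}$. For $s<\log R_0$ define
\begin{gather*}
\cE(s)=\int_\Sigma\big(|Dv|^p+vg(s,\omega,v)\big),\qquad U(s)=\int_\Sigma v^p,\qquad\cJ(s)=\int_\Sigma vA_0(Dv),\\
Y(s)=\int_{-\infty}^se^{b\tau}\cE(\tau)\,d\tau=\int_{\cC\cap B_{e^s}}\big(|x|^\sigma|\nabla u|^p+uf(x,u)\big)\,dx .
\end{gather*}
The functions $\cE,U,\cJ$ and $\cH_v$ are continuous, because $v$ is $C^1$. Lemma \ref{normal}(i), and \eqref{cyl} with $\phi=\psi(s)v$, give
\begin{equation}\label{ident}
(e^{bs}\cH_v)'=e^{bs}\int_\Sigma\Big(bG+G_s-\frac bp|Dv|^p\Big),\qquad
(e^{bs}\cJ)'=e^{bs}\int_\Sigma\big(|Dv|^p-vg\big).
\end{equation}
These two identities do not use \eqref{hyp}.

\begin{prop}\label{poho}
Let $\kappa_1=\frac12(\kappa+\frac bp)$ and $c_0=\frac12(\kappa-\frac bp)>0$. Then $Y$ is finite, and
\[
c_0Y(s)\le e^{bs}\big(\cH_v(s)+\kappa_1\cJ(s)\big)\qquad\text{for all }s<\log R_0 .
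\]
\end{prop}

\begin{proof}
Let $P(s)=e^{bs}(\cH_v+\kappa_1\cJ)$. By \eqref{ident} and \eqref{hypg},
\[
P'\ge e^{bs}\int_\Sigma\Big(\big(\kappa_1-\tfrac bp\big)|Dv|^p+(\kappa-\kappa_1)vg\Big)=c_0e^{bs}\cE .
\]
So it suffices to find a sequence $s_j\to-\infty$ with $P(s_j)\to0$.

Fix $s_*<\min\{0,\log R_0\}$ and $M>0$ such that $v\le M$ for $s\le s_*$. For such $s$, \eqref{mono} gives
\[
e^{bs}G(s,\omega,M)\le e^{\kappa\mu s}e^{bs}G(s,\omega,e^{-\kappa s}M)\le e^{\kappa\mu s}G(0,\omega,M).
\]
Since $b>0$ and $\kappa\,tg\le(b+k)G$, it follows that $e^{bs}\int_\Sigma(v^p+vg)\to0$ as $s\to-\infty$.

Now test \eqref{cyl} with $\zeta^pv$, where $\zeta(s)$ is a cutoff equal to $1$ on $[-j,-j+1]$ and supported in $[-j-1,-j+2]$. Young's inequality gives
\[
\iint_{(-j,-j+1)}|Dv|^p\le C\iint_{(-j-1,-j+2)}(v^p+vg).
\]
Hence there are $s_j\in(-j,-j+1)$ with $e^{bs_j}(\cE+U)(s_j)\to0$. As $|P|\le Ce^{bs}(\cE+U)$, we conclude that $P(s_j)\to0$.
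\end{proof}

\section{Spherical reflection and the flux estimate}
In this section $v\ge0$ is a $C^1$ solution of \eqref{cyl} on $[-1,1]\times\overline\Sigma$, vanishing on the lateral boundary in case (D). We use only the inequalities $|g_s|\le kg$ and $tg\ge pG$, which are invariant under translations in $s$. Put $v_0=v(0,\cdot)$ and
\[
w(s,\omega)=\min_{|\theta|\le1}v(\theta s,\omega),\qquad 0\le s\le1 .
\]
Then $w$ is Lipschitz and nonincreasing in $s$, with $0\le w\le v_0$ and $w(0,\cdot)=v_0$. In case (D) it vanishes on the lateral boundary. Let
\[
\tilde g(s,\omega,t)=e^{-ks}g(0,\omega,t),\qquad\tilde G(s,\omega,t)=e^{-ks}G(0,\omega,t).
\]
The flux $\cH_w$ is always formed with $\tilde G$.

\begin{lem}\label{reflect}
For all $0\le\phi\in\cT((0,1))$,
\begin{equation}\label{wsuper}
\iint A(Dw)\cdot D\phi\ge\iint\big(bA_0(Dw)+\tilde g(s,\omega,w)\big)\phi .
\end{equation}
Moreover, for almost every $s\in(0,1)$,
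\begin{equation}\label{transfer}
\cH_v(0)\le\cH_w(s)+b\iint_{(0,s)}|Dw|^p+ks\,\cE(0).
\end{equation}
\end{lem}

\begin{proof}
Replacing $\phi$ by $(\phi-1/j)_+$ and using a partition of unity in $s$, we may assume that $\phi\in\cT(I)$, where $I=(T/2,T)$ and $0<T\le1$. For $\tau\in[0,T]$ and $s\in\overline I$ put
\[
z_{\tau,\pm}(s,\omega)=v\big(\pm(s-\tau),\omega\big).
\]
Here $|s-\tau|\le s$, because $T\le2s$. Conversely, every $\rho\in[-s,s]$ equals $\pm(s-\tau)$ with $\tau=s-|\rho|\in[0,T]$. Therefore $w=\min_{\tau,\pm}z_{\tau,\pm}$ on $\overline I\times\overline\Sigma$.

The field $A$ commutes with the reflection $\xi_0\mapsto-\xi_0$. So \eqref{cyl} shows that $z=z_{\tau,\pm}$ satisfies
\[
\iint A(Dz)\cdot D\phi=\iint\Big(\pm bA_0(Dz)+g\big(\pm(s-\tau),\omega,z\big)\Big)\phi .
\]
Since $|g_s|\le kg$, we have $g(\rho,\omega,t)\ge\tilde g(s,\omega,t)$ for $|\rho|\le s$. Thus every $z_{\tau,\pm}$ satisfies \eqref{super} with $\Psi=-b|A_0(\xi)|+\tilde g(s,\omega,t)$. By Lemma \ref{minimum}, so does $w$. As $w_s\le0$, we have $-|A_0(Dw)|=A_0(Dw)$, and \eqref{wsuper} follows.

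Next, let $w$ be differentiable at an interior point $(s,\omega)$, and let $\theta$ attain the minimum there. The function $v(\theta\,\cdot,\cdot)-w$ is nonnegative and vanishes at this point, so $Dw(s,\omega)=(\theta v_s,\nabla_\omega v)(\theta s,\omega)$. If $|\theta|<1$, then $v_s(\theta s,\omega)=0$. If $|\theta|=1$, then $\theta v_s(\theta s,\omega)\le0$. In both cases
\[
Dw(s,\omega)=\big(-|v_s|,\nabla_\omega v\big)(\theta s,\omega).
\]
The expression $A_0(\xi)\xi_0-\frac1p|\xi|^p$ is continuous, and even in $\xi_0$. Since $Dv$ is uniformly continuous, we obtain
\begin{equation}\label{trace}
\operatorname*{ess\,lim}_{s\to0^+}\cH_w(s)=\cH_v(0).
\end{equation}
Finally, $\tilde G_s=-k\tilde G$ and $\int_\Sigma\tilde G(s,\omega,w)\le\int_\Sigma G(0,\omega,v_0)\le\cE(0)$. So Lemma \ref{normal}(ii), applied to $w$ and $\tilde g$, gives
\[
\cH_w'\ge-b\int_\Sigma|Dw|^p-k\cE(0)
\]
in the sense of distributions. Together with \eqref{trace}, this proves \eqref{transfer}.
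\end{proof}

Fix $0<\eps\le\frac15$, and write
\[
U=\int_\Sigma v_0^p,\qquad K=\int_\Sigma|\nabla_\omega v_0|^p+\eps^{-p}U,\qquad I_\eps=(2\eps,3\eps).
\]
The next lemma bounds the energy of $w$ and shows that $w_s$ carries only a small part of it.

\begin{lem}\label{small}
We have
\begin{gather}
J:=\iint_{(0,4\eps)}|Dw|^p\le C\eps K,\label{energy}\\
\|w_s\|_{L^p(I_\eps\times\Sigma)}\le C\eps^{1/p}\big(\eps K^{1/p}+\eps^{-m-1}U^{1/p}\big).\label{ws}
\end{gather}
\end{lem}

\begin{proof}
Let $\zeta(s)$ equal $1$ on $[0,4\eps]$, decrease linearly to $0$ on $[4\eps,5\eps]$, and vanish afterwards. The function $\phi=\zeta^p(v_0-w)$ is nonnegative and vanishes at $s=0$, so it is admissible in \eqref{wsuper}. Dropping the term with $\tilde g\ge0$, and using $0\le v_0-w\le v_0$, we get
\[
\iint_{(0,5\eps)}\zeta^p|Dw|^p\le\iint_{(0,5\eps)}\zeta^{p-1}|Dw|^{p-1}\Big(|\nabla_\omega v_0|+\Big(\frac p\eps+b\Big)v_0\Big).
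\]
H\"older's inequality gives \eqref{energy}.

Next choose $\psi\in C_c^\infty((\eps,4\eps))$ with $0\le\psi\le1$, $\psi=1$ on $I_\eps$ and $|\psi'|\le2/\eps$. Let $0<\tau\le\eps$, and apply \eqref{diff} to $w$ and $\tilde g$ with shift $\tau$. The term with $\tilde g$ is nonpositive, because $w^\tau\ge w$. Also $\|w^\tau-w\|_{L^p((\eps,4\eps)\times\Sigma)}\le\tau J^{1/p}$. Hence
\[
\iint_{I_\eps}\cB(Dw^\tau,Dw)\le\frac{2\tau}{p\eps}J+\Big(\frac2\eps+b\Big)J^{1/p'}\,\tau J^{1/p}\le C\frac\tau\eps J .
\]
By Lemma \ref{convex},
\begin{equation}\label{shift}
\|Dw^\tau-Dw\|_{L^p(I_\eps\times\Sigma)}\le C(\tau/\eps)^{1/m}J^{1/p}.
\end{equation}
For $0<\delta\le\eps$ we have, almost everywhere on $I_\eps\times\Sigma$,
\[
w_s=\frac{w-w^\delta}\delta+\frac1\delta\int_0^\delta\big(w_s-(w^\tau)_s\big)\,d\tau .
\]
Since $|w-w^\delta|\le v_0$, Minkowski's inequality and \eqref{shift} give
\[
\|w_s\|_{L^p(I_\eps\times\Sigma)}\le\delta^{-1}(\eps U)^{1/p}+C(\delta/\eps)^{1/m}J^{1/p}.
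\]
Taking $\delta=\eps^{m+1}$ and using \eqref{energy} proves \eqref{ws}.
\end{proof}

\begin{prop}[Flux estimate]\label{flux}
Let $\gamma=p(m+2)$. For every $0<\eps\le\frac15$,
\[
\cH_v(0)\le C\eps\,\cE(0)+C\eps^{-\gamma}U .
\]
\end{prop}

\begin{proof}
Choose $0\le\chi\in C_c^\infty(I_\eps)$ with $\int\chi=1$, $\chi\le C/\eps$ and $|\chi'|\le C/\eps^2$. Averaging \eqref{transfer} against $\chi$ and using \eqref{energy}, we obtain
\begin{equation}\label{avg}
\cH_v(0)\le\iint\chi A_0(Dw)w_s+\iint\chi\Big(\tilde G(s,\omega,w)-\frac1p|Dw|^p\Big)+C\eps K+C\eps\,\cE(0).
\end{equation}
By H\"older's inequality and Lemma \ref{small}, the first term satisfies
\[
\iint\chi A_0(Dw)w_s\le\frac C\eps J^{1/p'}\|w_s\|_{L^p(I_\eps\times\Sigma)}\le C\eps K+C\eps^{-m-1}U^{1/p}K^{1/p'} .
\]
For the second term, test \eqref{wsuper} with $\chi w$. Since $p\tilde G\le t\tilde g$ and $0\le w\le v_0$,
\begin{align*}
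\iint\chi\big(p\tilde G(s,\omega,w)-|Dw|^p\big)&\le\iint(\chi'-b\chi)\,wA_0(Dw)\\
&\le\frac C{\eps^2}(\eps U)^{1/p}J^{1/p'}\le\frac C\eps U^{1/p}K^{1/p'} .
\end{align*}
Young's inequality gives
\[
\eps^{-m-1}U^{1/p}K^{1/p'}\le\eps K+\eps^{-p(m+1)-(p-1)}U\le\eps K+\eps^{-\gamma}U .
\]
Moreover $\eps K\le\eps\,\cE(0)+\eps^{1-p}U$. Inserting these bounds into \eqref{avg} proves the proposition.
\end{proof}

\section{Proof of the main theorems}

\noindent{\bf Proof of Theorem \ref{thm3}.}
Let $s_0=\log R$, $s\in[s_0,s_0+1]$ and $0<\eps\le\frac15$. Since $e^2<8$, the function $v$ is a $C^1$ solution on $[s-1,s+1]\times\overline\Sigma$. So Proposition \ref{flux} applies at $s$ after a translation. By Young's inequality, $|\cJ|\le\eps\,\cE+\eps^{1-p}U$. Proposition \ref{poho} therefore gives
\begin{equation}\label{step1}
Y(s)\le Ce^{bs}\big(\eps\,\cE(s)+\eps^{-\gamma}U(s)\big).
\end{equation}

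We now absorb $U(s)$. Since $e<3$, the assumption on $\ell$ gives $G(s,\omega,\ell)\ge\ell^p$. If $\lambda\ge1$ and $t\ge\lambda\ell$, then \eqref{mono} yields $G(s,\omega,t)\ge\ell^{p-\mu}t^\mu\ge\lambda^{\mu-p}t^p$. Hence
\[
t^p\le(\lambda\ell)^p+\lambda^{p-\mu}G(s,\omega,t)\qquad\text{for all }t\ge0 .
\]
Take $\lambda=\eps^{-\frac{\gamma+1}{\mu-p}}$ and put $\beta=\gamma+\frac{p(\gamma+1)}{\mu-p}$. Then
\[
\eps^{-\gamma}U(s)\le\eps\,\cE(s)+|S^{N-1}|\,\eps^{-\beta}\ell^p .
\]
Let $y=Y/(R^b\ell^p)$. This function is $C^1$ and nondecreasing, and $Y'=e^{bs}\cE$. By \eqref{step1}, there is $C_1=C_1(N,p,\sigma,L,\mu,\kappa)>0$ such that
\begin{equation}\label{ode}
y(s)\le C_1\eps\,y'(s)+C_1\eps^{-\beta}\qquad\text{for all }s\in[s_0,s_0+1],\ 0<\eps\le\tfrac15 .
\end{equation}

Put $\eta=y/(2C_1)$ and suppose that $\eta(s_0)\ge5^\beta$. Then $\eps=\eta(s)^{-1/\beta}$ is allowed in \eqref{ode} at every $s\in[s_0,s_0+1]$. This choice gives
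\[
\eta'\ge\frac{\eta^{1+1/\beta}}{2C_1},\qquad\text{that is,}\qquad\big(\eta^{-1/\beta}\big)'\le-\frac1{2C_1\beta}.
\]
Integrating over $[s_0,s_0+1]$ gives $\eta(s_0)^{-1/\beta}\ge(2C_1\beta)^{-1}$. In every case, therefore,
\[
y(s_0)\le2C_1\max\{5,2C_1\beta\}^\beta ,
\]
which is the required estimate. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm2}.}
Let $c_1=\min_{\omega\in\overline\Sigma}G(0,\omega,1)>0$. Let $R\ge1$ and $\ell=R^{-\kappa}$. If $R\le e^s\le3R$, then $\ell\ge e^{-\kappa s}$, so \eqref{mono} gives
\[
G(s,\omega,\ell)\ge G(s,\omega,e^{-\kappa s})\ge e^{-bs}G(0,\omega,1)\ge c_1(3R)^{-b}.
\]
Since $\kappa p>b$, the right-hand side exceeds $\ell^p=R^{-\kappa p}$ for all large $R$. For such $R$, Theorem \ref{thm3} yields
\[
\int_{\cC\cap B_R}uf(x,u)\,dx\le CR^{\,b-\kappa p}.
\]
Letting $R\to\infty$, we get $uf(x,u)\equiv0$. Hence $u\equiv0$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm1}.}
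A solution of \eqref{henon} is $C^1$ away from the origin \cite{D,T}. It therefore solves \eqref{cone} with $\Sigma=S^{N-1}$, $\sigma=0$ and $f=|x|^\alpha t^q$. The inequalities \eqref{hyp} hold with
\[
L=|\alpha|,\qquad\mu=q+1>p,\qquad\kappa=\frac{N+\alpha}{q+1}.
\]
The condition $\kappa>\frac{N-p}p$ is equivalent to $q<q_S(\alpha)$. In this range Theorem \ref{thm2} gives $u\equiv0$. For $q\ge q_S(\alpha)$, a positive solution is provided by Lemma \ref{radial}. \qed

\appendix
\section{Existence of radial solutions}
The following fact is classical. We include its proof for completeness.

\begin{lem}\label{radial}
Let $1<p<N$, $\alpha>-p$ and $q\ge q_S(\alpha)$. Then \eqref{henon} has a bounded positive radial solution.
\end{lem}

\begin{proof}
For continuous $u:[0,\infty)\to[0,1]$ define
\[
(Su)(r)=\bigg(1-\int_0^r\Big(\rho^{1-N}\int_0^\rho t^{N-1+\alpha}u(t)^q\,dt\Big)^{\frac1{p-1}}d\rho\bigg)_+ .
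\]
The outer integrand is at most a constant times $\rho^{\frac{1+\alpha}{p-1}}$, which is integrable at $0$ because $\alpha>-p$. So $S$ maps this closed convex set of functions into itself. It is continuous and has relatively compact range for locally uniform convergence. By the Schauder--Tychonoff theorem, $S$ has a fixed point $u$. We have $u(0)=1$, and $u$ solves \eqref{henon} as long as it is positive.

Suppose that $u$ has a first zero $R$. Then $u'(R^-)<0$. Let $b=N-p$ and $P_0=e^{bs}(\cH_v+\frac bp\cJ)$. By \eqref{ident},
\[
P_0'=\Big(\frac{N+\alpha}{q+1}-\frac{N-p}p\Big)e^{bs}\int_{S^{N-1}}vg\le0\qquad\text{for }s<\log R .
\]
As $s\to-\infty$, the functions $v$, $v_s$ and $G$ stay bounded, so $P_0\to0$. Hence $P_0\le0$. On the other hand, as $s\to\log R$,
\[
P_0(s)\to\frac{p-1}p\,|S^{N-1}|\,R^N|u'(R^-)|^p>0 .
\]
This contradiction shows that $u$ is positive everywhere.
\end{proof}

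\begin{thebibliography}{99}

\bibitem{BP} M.-F. Bidaut-V\'eron and S. Pohozaev, \emph{Nonexistence results and estimates for some nonlinear elliptic problems}, J. Anal. Math. 84 (2001), 1--49.

\bibitem{Br} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

\bibitem{CDGL} L. Chen, W. Dai, C. Gui and Y. Luo, \emph{Liouville theorems for $p$-Laplacian equations in convex cones without finite-energy condition}, arXiv:2605.29281.

\bibitem{CEL} G. Ciraolo, P. Esposito and X. Li, \emph{On the classification of solutions to a class of $N$-Liouville equations in $\R^N$}, arXiv:2604.10050.

\bibitem{DGHP} W. Dai, C. Gui, Y. Hu and S. Peng, \emph{Nonlinear Neumann boundary problems for $n$-Laplacian Liouville equation on a half space}, arXiv:2602.06414.

\bibitem{DQ} W. Dai and G. Qin, \emph{Liouville-type theorems for fractional and higher-order H\'enon--Hardy type equations via the method of scaling spheres}, Int. Math. Res. Not. (2023), 9001--9070.

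\bibitem{D} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{GL} P. Gu and H. Li, \emph{A proof of Guo--Wang's conjecture on the uniqueness of positive harmonic functions in the unit ball}, Math. Ann. (2025).

\bibitem{G} C. Gui, \emph{Hamiltonian identities for elliptic partial differential equations}, J. Funct. Anal. 254 (2008), 904--933.

\bibitem{GW} Z. Guo and F. Wan, \emph{Further study of a weighted elliptic equation}, Sci. China Math. 60 (2017), 2391--2406.

\bibitem{LZ} Y. Y. Li and L. Zhang, \emph{Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations}, J. Anal. Math. 90 (2003), 27--87.

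\bibitem{Lb} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{Ln} P. Lindqvist, \emph{On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$}, Proc. Amer. Math. Soc. 109 (1990), 157--164.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

\bibitem{OAI} OpenAI, \emph{The subcritical H\'enon--Lane--Emden conjecture}, preprint, 2026. (Title and method are quoted from memory, for attribution only.)

\bibitem{PD} Q. H. Phan and A. T. Duong, \emph{Liouville-type theorems for a quasilinear elliptic equation of the H\'enon-type}, NoDEA Nonlinear Differential Equations Appl. 22 (2015), 1817--1829.

\bibitem{PS} Q. H. Phan and Ph. Souplet, \emph{Liouville-type theorems and bounds of solutions of Hardy--H\'enon equations}, J. Differential Equations 252 (2012), 2544--2562.

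\bibitem{RZ} W. Reichel and H. Zou, \emph{Non-existence results for semilinear cooperative elliptic systems via moving spheres}, J. Differential Equations 161 (2000), 219--243.

\bibitem{SZ} J. Serrin and H. Zou, \emph{Cauchy--Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities}, Acta Math. 189 (2002), 79--142.

\bibitem{So} Ph. Souplet, \emph{The proof of the Lane--Emden conjecture in four space dimensions}, Adv. Math. 221 (2009), 1409--1427.

\bibitem{T} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{Zh} Y. Zhou, \emph{Classification theorem for positive critical points of Sobolev trace inequality}, preprint, 2024.

\bibitem{Zo} H. Zou, \emph{A priori estimates and existence for quasi-linear elliptic equations}, Calc. Var. Partial Differential Equations 33 (2008), 417--437.

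\end{thebibliography}

\end{document}
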